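\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\kb}{\overline k}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\hh}{\widehat h}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
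\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}

\title[Lower bounds for the height on Drinfeld modules]
{Sharp lower bounds for the canonical height of Drinfeld modules in central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an extension $K$ of $\F_q(T)$ of degree $D$, a Galois extension $L/K$, and the field $E$ fixed by a central subgroup of $\Gal(L/K)$. Suppose that, at some finite place of $K$, the field $E$ has finite ramification index $e$ and a residue field with $Q$ elements. For Drinfeld modules with complex multiplication, Bauch\`ere bounded the canonical height of the non-torsion points of $L$ from below, by a quantity exponentially small in $D$ and in the square of the local degree. We remove the hypothesis of complex multiplication. Once $K$ contains a fixed field of definition, our bound is $c\,Q^{-1}(eD)^{-\kappa}$, which is optimal in $Q$. With complex multiplication we obtain $c\,(eQ)^{-1}D^{-3/2-\eps}$, and we show that all three exponents are then optimal, up to $\eps$.
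\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Put $A=\F_q[T]$ and $k=\F_q(T)$, and fix an algebraic closure $\kb$. Let $\phi$ be a Drinfeld $A$-module of rank $r$ over $\kb$, of generic characteristic, and let $\hh_\phi$ be its canonical height \cite{Den}. A subfield of $\kb$ has \emph{property} (B,$\phi$) if the heights of its non-torsion points are bounded away from zero.

David and Pacheco \cite{DP} established this property for the maximal abelian extension of any finite extension of $k$. Following the work of Amoroso, David and Zannier \cite{ADZ} on the multiplicative group, Bauch\`ere \cite{Bau} studied a more general situation:
\begin{itemize}
\item[$(*)$] $K/k$ is a finite extension of degree $D$; $L/K$ is a Galois extension, possibly infinite, with group $G$; $E$ is the fixed field of a subgroup $H$ of the centre of $G$; and $v$ is a finite place of $K$ at which $E/K$ has finite local degree $d_0$.
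\end{itemize}
We write $e$ for the ramification index of $E/K$ at $v$, and $Q$ for the cardinality of the residue field of $E$ at a place above $v$. Thus $Q^e=q^{d_0\deg v}$. Bauch\`ere's main theorem says that, if $\phi$ has complex multiplication (CM), every non-torsion $\alpha\in L$ satisfies
\begin{equation}\label{eq:bau}
\hh_\phi(\alpha)\ge q^{-c_0(\phi)\,d_0^2\,D\deg v}.
\end{equation}
We know of no later improvement of \eqref{eq:bau}. The bounds of Bosser and Galateau \cite{BG} depend on the degree of $\alpha$. The recent theorem of Ferraguti and Pagano \cite{FP} on canonical heights is qualitative and concerns abelian extensions of number fields.

We treat all Drinfeld modules, and in the CM case we determine the true exponents.

\begin{thmintro}\label{th:main}
Let $\phi$ be a Drinfeld $A$-module of rank $r$ over $\kb$. There is a finite extension $K_\phi/k$ with the following property. Assume $(*)$, with $K\supseteq K_\phi$, and let $\alpha\in L$ be a non-torsion point.
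\begin{enumerate}
\item If $\phi$ has complex multiplication, then for every $\eps>0$,
\[\hh_\phi(\alpha)\ge\frac{c(\phi,\eps)\,\deg v}{e\,Q\,D^{3/2+\eps}}.\]
\item For every $\phi$,
\[\hh_\phi(\alpha)\ge\frac{c(\phi)}{Q\,(eD)^{\kappa}},\]
where $\kappa$ depends only on $r$.
\end{enumerate}
The constants $c(\phi,\eps)$ and $c(\phi)$ are positive.
\end{thmintro}

The field $K_\phi$ is a field of definition, described in \S\ref{sec:main}. For the Carlitz module it is $k$. We do not assume that $K/k$ is separable or that $\phi$ has good reduction at $v$. For an arbitrary base field we obtain the following replacement for \eqref{eq:bau}.

\begin{corintro}\label{cor:one}
Let $\phi$ be any Drinfeld $A$-module over $\kb$. Assume $(*)$ and put $n_0=[KK_\phi:K]\le[K_\phi:k]$. Then $L$ has property \textup{(B,$\phi$)}, and its non-torsion points satisfy
\[\hh_\phi(\alpha)\ge c(\phi)\,D^{-\kappa}\,q^{-n_0\,d_0\deg v}.\]
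\end{corintro}

\begin{proof}
Replace $K$, $E$ and $L$ by their composita with $K_\phi$. This preserves $(*)$, does not increase $d_0$, and multiplies $D$ and $\deg v$ by at most $n_0$. Then apply Theorem \ref{th:main}(2), noting that $e^\kappa\ll2^{e-1}\le Q^{e-1}$.
\end{proof}

The next corollary is a uniform version of the theorem of David and Pacheco. In \cite{Bau} it is obtained for CM modules, with $[K:k]^2$ in the exponent.

\begin{corintro}\label{cor:ab}
For any $\phi$ and any finite extension $K/k$, the non-torsion points of $K^{\rm ab}$ satisfy $\hh_\phi(\alpha)\ge q^{-c_0(\phi)[K:k]}$.
\end{corintro}

\begin{proof}
Use Corollary \ref{cor:one} with $E=K$ and $v$ above $T$, so that $d_0=1$ and $\deg v\le D$.
\end{proof}

Our second theorem shows that Theorem \ref{th:main} is sharp. In particular, the exponent $3/2$ cannot be lowered to the value $1$ that Lehmer's problem might suggest.

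\begin{thmintro}\label{th:sharp}\leavevmode
\begin{enumerate}
\item Let $\phi$ be arbitrary and $K\supseteq K_\phi$. Let $v$ be a finite place of $K$ that does not lie above a certain finite set of primes of $A$ depending on $\phi$, and let $Q$ be a power of $q^{\deg v}$. There is a field $L=E$ as in $(*)$, with this value of $Q$ and with $e=1$, containing infinitely many $\alpha$ such that
\[0<\hh_\phi(\alpha)\le\frac{C(\phi)\deg v}{Q\,D}.\]
\item Let $\phi$ be the Carlitz module, and let $e\ge1$ and $Q>1$ be powers of $q$. There are data $(*)$ with these values of $e$ and $Q$, with $L=E$, $\deg v=1$ and $D$ arbitrarily large, and a point $\alpha\in L$ such that
\[0<\hh_\phi(\alpha)\le\frac{C(q)\,\log^4(qeD)}{e\,Q\,D^{3/2}}.\]
\end{enumerate}
\end{thmintro}

As in \cite{AZ2,ADZ,Bau}, we start from congruences that hold at all places above $v$ because $H$ is central. Bauch\`ere accelerates such a congruence until it outweighs the difference between the Weil height and the canonical height, and this is the source of the exponential loss. We use determinants instead, to bound the \emph{number} of small points that satisfy the congruence. A very small point then has few conjugates modulo torsion, so it is a division point of a point of small degree, to which a Lehmer-type bound applies. An alternative of this kind was used by Amoroso and Masser \cite{AM} for Galois number fields. Without complex multiplication the Frobenius need not lift, and we work with the pairs $(\alpha,\sigma\alpha)$ in the plane, as is done by equidistribution in \cite{FP}.

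We call $\phi$ \emph{normalized} if $\phi_T$ is monic and $\End(\phi)$ is a maximal order. Theorem \ref{th:main} will be deduced from the following special case.

\begin{thmintro}\label{th:norm}
The bounds of Theorem \ref{th:main} hold when $\phi$ is normalized, $K_\phi$ is the field generated by the coefficients of its endomorphisms, and $L/K$ is finite.
\end{thmintro}

Section \ref{sec:prelim} contains the tools that do not involve $(*)$. Theorem \ref{th:norm} is proved in \S\ref{sec:norm}, Theorem \ref{th:main} in \S\ref{sec:main}, and Theorem \ref{th:sharp} in \S\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Logarithms are to base $q$. For a place $w$ of a finite extension $M/k$, the absolute value $|\cdot|_w$ extends the standard one on $k$, for which $|T|_\infty=q$ and $|\wp|_\wp=q^{-\deg\wp}$ when $\wp\in A$ is prime. We put $n_w=[M_w:k_w]/[M:k]$, so that $\sum_wn_w\log|x|_w=0$ for $x\in M^\times$. Sums over places are computed in any finite extension containing the data, and places are extended to $\kb$ when necessary. We write
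\[\DD_w(t)=\{x\in\kb:|x|_w\le t\},\qquad\Gamma_M=\Aut(\kb/M).\]

In \S\S\ref{sec:prelim}--\ref{sec:norm}, the module $\phi$ is normalized, $K_\phi$ is as in Theorem \ref{th:norm}, and $d=q^r$. The positive constants $c$, $C$ and those implied by $\ll$ depend only on $\phi$, and on $\eps\in(0,1/2]$ when it occurs. The exponent $\kappa$ depends only on $r$. All of them may change from line to line.

\subsection{Drinfeld modules and torsion points}\label{ss:drin}
We refer to \cite{Goss,Hay} for the basic theory. Put $\OO=\End(\phi)$, and identify its fraction field $F$ with a subfield of $K_\phi$. The field $F$ has only one infinite place, and $\phi$ extends to a Drinfeld $\OO$-module of rank $\rho=r/[F:k]$. Complex multiplication means that $\rho=1$.

For a non-zero ideal $\fa$ put $|\fa|=\#(\OO/\fa)$. Then $|a|=|a\OO|$, with $|0|=0$, is an ultrametric absolute value on $\OO$. By Riemann--Roch, for $U\ge1$ there are $\gg U$ elements with $|a|\le U$, and every class modulo $\fa$ contains an element with $0<|a|\ll|\fa|$. We write $[a]x=\phi_a(x)$; this polynomial has degree $|a|^\rho$.

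The torsion module is isomorphic to $(F/\OO)^\rho$. We call its submodules $\phi[\fa]$ \emph{full}. The Galois action on torsion defines a representation $\chi:\Gamma_{K_\phi}\to\GL_\rho(\Oh)$, whose image is open by the theorem of Pink and R\"utsche \cite{PR}. For $\rho=1$ this also follows from Hayes's class field theory \cite{Hay}. Hence, for every finite extension $M/K_\phi$,
\begin{equation}\label{eq:open}
[\GL_\rho(\Oh):\chi(\Gamma_M)]\ll[M:k].
\end{equation}

A place is \emph{good} if $\phi_T$ has integral coefficients there, and \emph{bad} otherwise. The infinite places are bad. At a good place $w$ all torsion points are integral. The leading coefficient of $\phi_a$ lies in $\Fb$, because $\phi_a$ commutes with the monic polynomial $\phi_T$. So $\phi_a$ is integral at $w$. If $\wp\in A$ is the prime below $w$ and $|x|_w<|\wp|_w$, then $|[\wp]x|_w=|\wp|_w|x|_w$. Therefore
\begin{equation}\label{eq:notors}
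0<|x|_w<|\wp|_w\quad\Longrightarrow\quad x\text{ is not torsion.}
\end{equation}

Suppose that $\rho=1$. Then $\phi$ has potentially good reduction everywhere, and since $\phi_T$ is monic, every finite place is good. Let $u$ be a finite place of a finite extension of $K_\phi$, let $\fp\subset\OO$ be the prime below it, and let $\ell$ be a power of $q^{\deg u}$. The reduction of $\phi$ at $u$ has rank one over $\OO$, so its endomorphism ring is $\OO$. Thus there is $\pi\in\OO$ such that
\begin{equation}\label{eq:frob}
\phi_\pi(X)\equiv X^\ell\pmod u,\qquad|\pi|=\ell.
\end{equation}
The ideal $\pi\OO$ is a power of $\fp$, and the torsion points that reduce to zero are those of $\phi[\fp^\infty]$.

\subsection{Heights}
We have $\hh=\hh_\phi=\sum_wn_w\hh_w$, where $\hh_w(x)=\lim d^{-n}\log^+|[T^n]x|_w$ (see \cite{Den,Poo}). These functions are subadditive and are multiplied by $|a|^\rho$ under $[a]$. The function $\hh$ is invariant under $\Gamma_{K_\phi}$, vanishes exactly on torsion, and has the Northcott property. Moreover $\bigl|\hh_w(x)-\log^+|x|_w\bigr|\le c_w$, where $c_w=0$ at good places and $c_w=C$ at bad ones. In particular $\sum n_wc_w\ll1$.

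If $i=\sum i_jd^j$ is written in base $d$, put $B_i=\prod_j(\phi_{T^j}(X))^{i_j}$. This polynomial is monic of degree $i$, and
\begin{equation}\label{eq:basis}
\log|B_i(x)|_w\le i\,\hh_w(x)+Cc_w\log(i+1).
\end{equation}
For a set $\XX\subset\kb$ of $N\ge2$ points, put
\[\EE_w(\XX)=\frac1{N(N-1)}\sum_{x\ne y\in\XX}\bigl(\hh_w(x)+\hh_w(y)-\log|x-y|_w\bigr).\]
The next lemma is a form of an inequality of Baker \cite{Bak}.

\begin{lemm}\label{lem:vdm}
If $\hh\le h$ on $\XX$, then for every set $\Sigma$ of places,
\[\sum_{w\in\Sigma}n_w\EE_w(\XX)\le2h+C\,\frac{\log N}N.\]
\end{lemm}

\begin{proof}
By the product formula, the sum over all places is at most $2h$. The Vandermonde determinant of $\XX$ equals $\det(B_i(x))_{0\le i<N,\,x\in\XX}$. So \eqref{eq:basis} gives $\EE_w(\XX)\ge-Cc_w(\log N)/N$ for every $w$.
\end{proof}

\begin{lemm}\label{lem:bad}
For each bad place $w$ there is a decreasing sequence $(t_m)$, with limit $t_\infty<1$ and depending only on the place of $K_\phi$ below $w$, such that
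\[\hh_w(x)\le d^{-m}\quad\Longrightarrow\quad x\in\phi[T^m]+\DD_w(t_m).\]
If $w$ is finite, then $t_\infty$ is a rational power of $q$, the disc $\DD_w(t_\infty)$ is stable under $A$, and $\log(t_m/t_\infty)\ll q^{-m}$.
\end{lemm}

\begin{proof}
Write $\phi_T=\sum a_iX^{q^i}$ and $\mu(t)=\max_i|a_i|_wt^{q^i}$. By the Newton polygon, $\phi_T$ maps $\DD_w(t)$ onto $\DD_w(\mu(t))$. Put $t_0=q^{1+c_w}$ and $t_{m+1}=\mu^{-1}(t_m)$. If $\hh_w(x)\le d^{-m}$, then $[T^m]x\in\DD_w(t_0)=[T^m]\DD_w(t_m)$, which gives the implication. Since some $|a_i|_w>1$, we have $\mu(t)>t$ for $t\ge1$. So $(t_m)$ decreases to a limit smaller than $1$.

If $w$ is finite, then $t_*=\min_{i\ge1}|a_i|_w^{-1/(q^i-1)}$ satisfies $\mu(t_*)=t_*$, and $\mu(t)/t_*\ge(t/t_*)^q$ for $t\ge t_*$. Hence $t_\infty=t_*$, and the last assertions follow.
\end{proof}

We fix $m_0$ such that $t_{m_0}<1$ at every bad place.

\subsection{Two bounds of Lehmer type}
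A polynomial bound valid for all modules is due to Bosser and Galateau \cite{BG}. Here is a short proof of the version we need.

\begin{prop}\label{prop:poly}
A non-torsion point $x$ of degree at most $D$ over $k$ satisfies $\hh(x)\gg D^{-r-2}$.
\end{prop}

\begin{proof}
Take an infinite place $w$ of $K_\phi(x)$, so that $n_w\gg1/D$. Let $N$ be a large power of $q$, and suppose that $N^r\hh(x)\le c/D$ with $c$ small. The $N$ points $[a]x$ with $a\in A$ and $q^{\deg a}<N$ then satisfy $\hh_w\le d^{-m_0}$. By Lemma \ref{lem:bad}, at least $Nd^{-m_0}$ of them lie in one disc of radius $t_{m_0}$. Lemma \ref{lem:vdm} gives $1/D\ll(\log N)/N$. This is false for a suitable $N\ll D^{1+1/r}$, and for that $N$ we get $\hh(x)>c/(DN^r)$.
\end{proof}

In the CM case we need a bound relative to a division field, in the spirit of \cite{AZ1}, that also covers inseparable points. The proof uses Dobrowolski's congruence \cite{Dob} at a single prime along several iterates. That device is due to Mello \cite{Mel}, for polynomials over number fields.

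\begin{prop}\label{prop:dob}
Suppose that $\rho=1$. Let $K'\supseteq K_\phi$ have degree $D$ over $k$ and contain $\phi[\fw]$. Then $|\fw|\ll D^2$, and every non-torsion $x\in K'$ satisfies $\hh(x)\gg|\fw|\,D^{-1-\eps}$.
\end{prop}

\begin{proof}
The field $M=K_\phi(\phi[\fw])$ is abelian over $K_\phi$ and unramified at the finite places prime to $\fw$. By \eqref{eq:open}, its degree is $\gg\#(\OO/\fw)^\times\gg|\fw|^{1-\eps}$. In particular $|\fw|\ll D^2$. Let $Z=\Gamma_Mx$ and $N=\#Z$, and let $\iota$ be the inseparable degree of $x$ over $M$. Then $N\iota\ll D^{1+2\eps}/|\fw|$. As $\eps$ is arbitrary, it suffices to prove that $\hh(x)\gg D^{-2\eps}/(N\iota)$.

Call a prime $\fl$ of $\OO$ exceptional if two distinct points of $Z$ differ by a point of $\phi[\fl^\infty]$. Given distinct exceptional primes, choose generators $a_1,a_2,\dots$ of large powers of them. The stabilizer of $[a_i]x$ in $\Gamma_M$ is then larger than that of $x$. For coprime $a$ and $b$, the stabilizers of $[a]x$ and $[b]x$ intersect in that of $x$. So the stabilizers of the points $[a_1\cdots a_i]x$ increase strictly, and there are at most $\log_2N$ exceptional primes.

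We can therefore choose a finite place $u$ of $K_\phi$, with $\ell=q^{\deg u}\ll(\log qD)^C$, above a prime that is not exceptional and does not divide $\fw$. Let $\pi$ be as in \eqref{eq:frob}. Let $\sigma\in\Gamma_{K_\phi}$ induce the Frobenius at $u$ on $M$, and put $Z_i=\sigma^{-i}Z$. Let $t$ be the absolute value of a uniformizer at $u$. For $w\mid u$, define $o(y,z)\in[0,\infty]$ by
\[t^{o(y,z)}=\frac{|y-z|_w}{\max(1,|y|_w)\max(1,|z|_w)}.\]
By \eqref{eq:frob} we have $|[\pi]y|_w\le\max(|y|_w^\ell,t|y|_w)$ and $\max(1,|[\pi]y|_w)=\max(1,|y|_w)^\ell$. Hence
\begin{equation}\label{eq:psi}
o([\pi]y,[\pi]z)\ge\psi(o(y,z)),\qquad\text{where }\psi(s)=\min(\ell s,s+1).
\end{equation}

Let $y\in Z_{i+j}$ with $j\ge1$, and let $P\in M[X]$ be its minimal polynomial, scaled to have Gauss norm $1$ at $w$. The roots of $P^{\sigma^j}$ are the points of $Z_i$, each with multiplicity $\iota$. Moreover $P^{\sigma^j}(\phi_{\pi^j}(X))\equiv P(X)^{\ell^j}$ modulo a uniformizer at $u$. Evaluating at $y$ and using Gauss's lemma, we obtain
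\[\sum_{z\in Z_i}o([\pi^j]y,z)\ge1/\iota.\]
The iterate $\psi^i$ is increasing, concave and zero at $0$, hence subadditive. So \eqref{eq:psi} gives
\[\sum_{z\in Z_i}o([\pi^{i+j}]y,[\pi^i]z)\ge\psi^i(1/\iota).\]
The right side is at least $\eps\log_\ell(qD)$ as soon as $i\ge i_0:=\lceil\log_\ell\iota\rceil+\lceil\eps\log_\ell(qD)\rceil$.

For $n\ge2$, let $\XX$ be the union of the sets $[\pi^i]Z_i$ with $i_0\le i<i_0+n$. Each of these sets has $N$ elements, by the choice of $u$. They are disjoint, because their heights differ. Since $\sum_{w\mid u}n_w\log(1/t)=\log\ell/[K_\phi:k]$, Lemma \ref{lem:vdm} gives
\[\frac{\eps\log(qD)}{2N[K_\phi:k]}\le2\ell^{i_0+n}\,\hh(x)+C\,\frac{\log(nN)}{nN}.\]
As $N\le D$, we can choose $n\ll1$ so that the last term is at most half of the left side. Finally, $\ell^{i_0+n}\le\iota\,(qD)^\eps\ell^{n+2}\ll\iota D^{2\eps}$.
\end{proof}

\subsection{A zero lemma}
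The following is an elementary case of the zero estimates on algebraic groups; compare \cite{Phi}.

\begin{lemm}\label{lem:zero}
Let $\XX_0\subset\kb^2$ be finite, and put $\XX_1=\XX_0\cup[T]\XX_0$. Suppose that $\XX_1+\XX_1$ lies on a curve $\mathcal C$ of degree at most $M$, and that $\#\XX_0>dM^4$. Then there are distinct $x,x'\in\XX_0$ such that the two coordinates of $x-x'$ are linearly dependent over $\OO$.
\end{lemm}

\begin{proof}
By B\'ezout's theorem, a finite subset of the plane defined by equations of degree at most $M$ has at most $M^2$ points. The set $\bigcap_{x\in\XX_1}(\mathcal C-x)$ contains $\XX_1$, so it contains an irreducible curve $\mathcal C_1$. The curves $\mathcal C_1+x$, for $x\in\XX_1$, are components of $\mathcal C$. Hence $\XX_1$ meets at most $M$ cosets of the stabilizer $\mathcal G=\bigcap_{y\in\mathcal C_1}(\mathcal C_1-y)$ of $\mathcal C_1$. Thus $\#\mathcal G>M^2$, and $\mathcal G$ is a translate of $\mathcal C_1$.

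The set $\XX_0$ meets at most $M^2$ cosets of $\mathcal G\cap[T]^{-1}\mathcal G$. So this group has more than $dM^2$ points, and it contains a difference $x-x'\ne0$. By B\'ezout's theorem, $[T]\mathcal G\subseteq\mathcal G$.

Choose an isomorphism $(u_1,u_2):\mathbb G_a\to\mathcal G$. One of these two additive polynomials, say $u_1$, is separable. The action of $[T]$ on $\mathcal G$ defines a Drinfeld module $\phi'$ with $u_i\phi'_T=\phi_Tu_i$. Take an isogeny $u':\phi\to\phi'$ with $u'u_1=\phi'_a$, where $0\ne a\in A$. Then $u_2u'=\phi_{a'}$ for some $a'\in\OO$, and $[a']y_1=[a]y_2$ for all $(y_1,y_2)\in\mathcal G$.
\end{proof}

\section{Proof of Theorem \ref{th:norm}}\label{sec:norm}

Throughout this section we assume $(*)$, with $K\supseteq K_\phi$ and $L/K$ finite. Let $h_0$ be the least height of a non-torsion point of $L$, and let $\alpha$ attain it.

Since $H$ is central, the decomposition group $H_v$ and the inertia group $I$ of $L/E$ are the same at all places $w\mid v$. For the same reason, a Frobenius element $\sigma\in H_v$ at one of these places is a Frobenius element at all of them. Let $\varpi$ be the absolute value of a uniformizer of $E$ above $v$. For $0<t<1$, put
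\[g(t)=n_v\log(1/t),\qquad\text{so that}\qquad g(\varpi)=\frac{\deg v}{eD}.\]

An \emph{operator} is an element $\lambda=\sum[a_\tau]\tau$ of $\OO[\Gamma_K]$. Its \emph{weight} is $\|\lambda\|=\sum|a_\tau|^\rho$, so that $\hh(\lambda x)\le\|\lambda\|\,\hh(x)$. On $L$, operators commute with $H$.

Let $x$ be a non-torsion point, separable over $K$. We write $\Gamma_x\subseteq\Gamma_K$ for the stabilizer of $x$ modulo torsion, $N(x)$ for its index, and $K_x$ for the corresponding separable extension of $K$. We say that $x$ is \emph{$R$-minimal} if all non-torsion points of $\OO[\Gamma_K]x$ have height at least $\hh(x)/R$. A non-torsion point of $L$ of height at most $Rh_0$ is $R$-minimal.

The place $v$ is assumed to be good, except in \S\ref{ss:bad}.

\subsection{Metric inequalities}
We begin with the congruence of Amoroso and Zannier \cite{AZ2}, in the form used in \cite{ADZ,Bau}.

\begin{lemm}\label{lem:ram}
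Let $I_1$ be a proper subgroup of $I$. There is $\eta\in I\setminus I_1$ such that
\[|\eta x-x|_w\le\varpi^{1/Q}\max(1,|x|_w)^2\qquad\text{for all }x\in L^{I_1}\text{ and }w\mid v.\]
\end{lemm}

\begin{proof}
Consider the abelian extension $L^{I_1}/E$ at one place above $v$. Let $n$ be its ramification index and $G_l$ its last non-trivial ramification group, in the lower numbering. By local class field theory, $\#G_l\le Q$. If $l=0$, this says that $n\le Q$. If $l\ge1$, let $l'$ be the preceding break, or $0$ if there is none. By the Hasse--Arf theorem, $(l-l')\#G_l/n$ is a positive integer. In both cases $(l+1)/n\ge1/Q$.

Any $\eta$ lifting a non-trivial element of $G_l$ therefore satisfies the inequality for integral $x$. For the other $x$, apply this to $1/x$. The inequality passes to the other places above $v$ because $\eta$ is central.
\end{proof}

To measure both the height of a point and its failure to be $v$-adically small, put
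\[S_t(x)=\hh(x)+\sum_{w\mid v}n_w\log^+\bigl(|x|_w/t\bigr).\]
The polynomials $\phi_a$ are additive and integral at $v$, so $S_t(\lambda x)\le\|\lambda\|S_t(x)$. In the situation of Lemma \ref{lem:ram} we have
\begin{equation}\label{eq:ramsmall}
S_t(\eta x-x)\le4\hh(x)\qquad\text{for }t=\varpi^{1/Q}\text{ and }x\in L^{I_1}.
\end{equation}
Here is the unramified counterpart.

\begin{lemm}\label{lem:unr}
Let $\gamma\in L^I$ satisfy $0<\hh(\gamma)\le Rh_0$. Suppose that $\phi_{a}(X^Q)\equiv\phi_{a'}(X)\pmod v$ for some non-zero $a,a'\in\OO$. Then $\beta=([a]\sigma-[a'])\gamma$ is non-torsion and $3R$-minimal, and $S_\varpi(\beta)\le6Q|a|^\rho Rh_0$.
\end{lemm}

\begin{proof}
We have $|a'|^\rho=Q|a|^\rho$. So $[a]\sigma-[a']$ multiplies every height by a factor between $(Q-1)|a|^\rho$ and $(Q+1)|a|^\rho$. It commutes with all operators on $L$, and this proves the first two assertions.

Let $w\mid v$. If $|\gamma|_w\le1$, then $|\beta|_w<1$ by the congruence. If $|\gamma|_w>1$, then $|\beta|_w=|[a']\gamma|_w>1$. As $\beta\in L^I$, we get $|\beta|_w\le\varpi$ or $|\beta|_w\ge1/\varpi$. Hence $S_\varpi(\beta)\le3\hh(\beta)$.
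\end{proof}

\begin{lemm}\label{lem:count}
If $N\ge2$ distinct points satisfy $S_t\le g(t)/8$, then $g(t)\ll(\log N)/N$. In particular $N^{1-\eps}\ll1/g(t)$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{lem:vdm} to the places above $v$, using
\[-\log|x-y|_w\ge\log(1/t)-\log^+(|x|_w/t)-\log^+(|y|_w/t).\qedhere\]
\end{proof}

A full torsion module is stable under $\Gamma_K$. So if it lies in $\DD_w(t)$ for one $w\mid v$, it does so for all of them, and $S_t$ vanishes on it. By Lemma \ref{lem:count} there is a largest such module. We denote it by $\phi[\fn(t)]$.

\begin{lemm}[acceleration]\label{lem:acc}
Suppose that $\phi[\fn]\subseteq\phi[\fn(t)]$, and put $m=|\fn|^\rho$. For $0\ne a\in\fn$ and every $x$, we have $S_{t^m}([a]x)\le|a|^\rho S_t(x)$.
\end{lemm}

\begin{proof}
At $w\mid v$, the roots of $\phi_a$ are integral, and at least $m$ of them lie in $\DD_w(t)$. Hence $|[a]x|_w\le t^m\max(1,|x|_w/t)^{|a|^\rho}$.
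\end{proof}

When $|a|\ll|\fn|$ this costs only a constant factor, since $g(t^m)=mg(t)$. The last lemma of this subsection will replace Lemma \ref{lem:unr} when the Frobenius does not lift.

\begin{lemm}\label{lem:hyp}
Let $n\in\{1,2\}$, let $\Delta_0\ge1$ be an integer, and let $\XX\subset(L^I)^n$. Suppose that, for each $w\mid v$, a non-zero polynomial $\Theta_w$ over $\Fb$ of degree at most $\Delta_0$ vanishes at the reductions of all the $w$-integral points of $\XX$. Suppose also that $\sum_j\hh(x_j)\le1/(32\Delta_0eD)$ for all $x\in\XX$. Then $\XX$ lies on a hypersurface of degree $\ll(\Delta_0eD)^2$.
\end{lemm}

\begin{proof}
Let $i\ge1$, $M=2\Delta_0i$ and $J=\binom{M+n}n$. Suppose that $\XX$ lies on no hypersurface of degree at most $M$. Then there are $J$ points of $\XX$ at which the monomials of degree at most $M$ have a non-zero determinant $\delta$. Let $s_w$ be the sum of $\hh_w$ over all the coordinates of these points. Replacing the monomials by products of the polynomials $B_j$ does not change $\delta$. So \eqref{eq:basis} gives
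\[\log|\delta|_w\le Ms_w+Cc_wJ\log M.\]

For $w\mid v$, use instead a basis over $\Fb\subset\kb$ in which at least $J/4$ elements are divisible by $\Theta_w^i$. This does not change $|\delta|_w$. The field $L^I\Fb$ has value group $\varpi^{\mathbb Z}$. So such a basis element has absolute value at most $\varpi^i$ at an integral point of $\XX$. At a non-integral point we have $\max_j|x_j|_w\ge1/\varpi$, and the value is at most $\varpi^i\max_j|x_j|_w^{2M}$. Thus
\[\log|\delta|_w\le2Ms_w-\tfrac14Ji\log(1/\varpi).\]
The product formula now gives $i/(4eD)\le i/(8eD)+C\log(2\Delta_0i)$. This is false for a suitable $i\ll\Delta_0(eD)^2$.
\end{proof}

\subsection{The pigeonhole principle for operators}
We first produce many points from the conjugates of a single one. We then construct operators of small weight that kill all torsion points. They play the role of the operators that kill the torsion at one prime in \cite{AZ2,Bau}.

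\begin{lemm}\label{lem:growth}
Let $x$ be $R$-minimal, let $j\ge1$ be an integer, and let $U\ge1$. There is a set $\Lambda$ of at least $N(x)^j\max(2,cU^{1/\rho})$ operators, of weight at most $(CR)^jU$, such that the points $\lambda x$ $(\lambda\in\Lambda)$ are distinct modulo torsion.
\end{lemm}

\begin{proof}
Let $z$ be the least power of $T$ such that $Z=|z|^\rho\ge2R+1$. Take the operators
\[\sum_{0\le i<j}[z^i]\tau_i+[z^ja],\]
where the $\tau_i$ run over representatives of $\Gamma_K/\Gamma_x$, and $|a|^\rho\le U$. Two different choices give points whose difference has the form $\sum_{i\le l}[z^i]y_i$, where $y_l\in\OO[\Gamma_K]x$ is non-torsion and $\hh(y_i)\le2\hh(x)$ for $i<l$. The height of this difference is at least
\[\Bigl(\frac{Z^l}R-2\,\frac{Z^l-1}{Z-1}\Bigr)\hh(x)>0.\qedhere\]
\end{proof}

\begin{lemm}\label{lem:killCM}
Suppose that $\rho=1$. Let $y$ be $2$-minimal, with $N(y)>D^\eps$. There is an operator $\Omega$ of weight $\ll1$ that kills every torsion point, and such that $\Omega y$ is not torsion.
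\end{lemm}

\begin{proof}
Put $N=N(y)\ge2$. By \eqref{eq:open}, the group $\mathcal U=\chi(\Gamma_y)$ has index $n\ll ND$ in $\Oh^\times$. We claim that $\mathcal U+\mathcal U$ has Haar measure $\gg n^{-4}$ in $\Oh$.

Let $\mu$ be the Haar probability measure of $\Oh^\times$. Its Fourier coefficient at an additive character of conductor $\fa$ vanishes unless $\fa$ is squarefree, and then has modulus $\prod_{\fl\mid\fa}(|\fl|-1)^{-1}$. So $\mu*\mu$ has a density on $\Oh$, whose squared $L^2$-norm is $\prod_\fl(1+(|\fl|-1)^{-3})\ll1$. This measure gives mass at least $n^{-2}$ to $\mathcal U+\mathcal U$. The claim follows by the Cauchy--Schwarz inequality.

Apply Lemma \ref{lem:growth} with $U=1$. As $N\ge\max(2,D^\eps)$, we can take $j\ll1$ so large that two of the sets $\chi(\lambda)+\mathcal U+\mathcal U$ meet. This gives $\lambda\ne\lambda'$ in $\Lambda$ and $\tau_1,\dots,\tau_4\in\Gamma_y$ such that $\Omega=\lambda-\lambda'+\tau_1+\tau_2-\tau_3-\tau_4$ satisfies $\chi(\Omega)=0$. Modulo torsion we have $\Omega y=\lambda y-\lambda'y\ne0$.
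\end{proof}

\begin{lemm}\label{lem:killgen}
Suppose that $\rho\ge2$, and let $\mathbf E_{ij}$ denote the matrix units. There are $b\in A$ with $0<|b|\ll D^\kappa$, and operators $\lambda_{ij}$ $(1\le i,j\le\rho)$ and $\Omega$ of weight $\ll D^\kappa$, such that:
\begin{enumerate}
\item $\lambda_{ij}$ acts on torsion points as $b\mathbf E_{ij}$;
\item $\Omega$ kills every torsion point, and $\hh(\Omega x)\ge\hh(x)$ for all $x$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:open}, the $a\in A$ such that $1+a\mathbf E_{ij}\in\chi(\Gamma_K)$ for all $i\ne j$ form an additive subgroup of index $\ll D^{\rho^2}$. By the pigeonhole principle, it contains an $a$ with $4\rho<|a|^{2\rho}\ll D^\kappa$. Choose $\tau_{ij}\in\Gamma_K$ with $\chi(\tau_{ij})=1+a\mathbf E_{ij}$, and put $b=a^2$. For $i\ne j$ put $\lambda_{ij}=[a](\tau_{ij}-1)$. Put $\lambda_{ii}=(\tau_{ij}-1)(\tau_{ji}-1)$ for one $j\ne i$. Then $\Omega=[b]-\sum_i\lambda_{ii}$ kills torsion, and $\hh(\Omega x)\ge(|b|^\rho-4\rho)\hh(x)$.
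\end{proof}

When $\rho=1$ we put $b=1$ and $\lambda_{11}=1$. In all cases,
\begin{equation}\label{eq:span}
\text{if $\zeta$ has annihilator $\fa\ne0$, the points $\lambda_{ij}\zeta$ generate the full module $[b]\phi[\fa]$.}
\end{equation}

\subsection{Lower bounds for points that are small at $v$}

\begin{prop}\label{prop:small}
Let $\beta$ be an $R$-minimal point, and let $0<t<1$.
\begin{enumerate}
\item If $\rho=1$ and $R\ll1$, then $S_t(\beta)\gg g(t)\,D^{-1/2-\eps}$.
\item If $\rho\ge2$, then $S_t(\beta)\gg g(t)\,(RD)^{-\kappa}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $N=N(\beta)$, $g=g(t)$ and $Y=g/S_t(\beta)$. We have to bound $Y$ from above, so we may assume that $Y>4\sum\|\lambda_{ij}\|$. Let $\fn=\fn(t^{1/2})$ and $m=|\fn|^\rho$, and choose $a\in\fn$ with $0<|a|\ll|\fn|$.

Let $\tau\in\Gamma_\beta$. The torsion point $\zeta=\tau\beta-\beta$ satisfies $\sum_{i,j}S_t(\lambda_{ij}\zeta)<g/2$. So there is a place $w\mid v$ at which all the $\lambda_{ij}\zeta$ lie in $\DD_w(t^{1/2})$. This disc is an $\OO$-module, and \eqref{eq:span} shows that $[b]\zeta\in\phi[\fn]$. Hence $[ab]\beta\in K_\beta$. Propositions \ref{prop:dob} and \ref{prop:poly} give $|b|^\rho m\,S_t(\beta)\gg(ND)^{-\theta}$, where $\theta=1+\eps$ if $\rho=1$ and $\theta=r+2$ otherwise. That is,
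\begin{equation}\label{eq:kummer}
\frac1{mg}\ll\frac{|b|^\rho(ND)^\theta}Y.
\end{equation}

Put $t'=t^{m/2}$, so that $g(t')=mg/2$. By Lemma \ref{lem:acc}, $S_{t'}([a]\beta)\ll g(t')/Y$. Let $j=2r+4$ and $U=cY/R^j$, with $c$ small. If $U<1$ we are done. Otherwise take the set $\Lambda$ of Lemma \ref{lem:growth}. The points $\lambda[a]\beta$ are distinct and satisfy $S_{t'}\le g(t')/8$. Lemma \ref{lem:count} and \eqref{eq:kummer} yield
\[\bigl(N^jU^{1/\rho}\bigr)^{1-\eps}\ll\frac{|b|^\rho(ND)^\theta}Y.\]
Since $j(1-\eps)\ge\theta$, we may delete $N$ from both sides. If $\rho=1$, we get $Y^{2-\eps}\ll D^{1+\eps}$, hence $Y\ll D^{1/2+\eps}$. If $\rho\ge2$, we take $\eps=1/2$ and get $Y\ll D^\kappa$.
\end{proof}

\subsection{Modules with complex multiplication}
Let $\rho=1$. Then $v$ is automatically good. Let $\fp\subset\OO$ be the prime below $v$, and choose $\pi\in\OO$ with $\phi_\pi\equiv X^Q\pmod v$. Since $\eps$ is arbitrary, it suffices to prove that
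\begin{equation}\label{eq:goalCM}
Qh_0\gg g(\varpi)\,D^{-1/2-O(\eps)}.
\end{equation}

\medskip\noindent\emph{First case: every non-torsion $y\in L$ with $\hh(y)\le2h_0$ has $N(y)>D^\eps$.}
Let $I_1\subseteq I$ be the stabilizer of $\alpha$ modulo torsion. If an operator $\Omega$ kills torsion, then $I_1$ fixes $\Omega\alpha$, because $I_1$ commutes with $\Omega$.

Suppose that $I_1\ne I$. Take $\eta$ from Lemma \ref{lem:ram}, and apply Lemma \ref{lem:killCM} to the non-torsion point $y=\eta\alpha-\alpha$. The point $\beta=\Omega y=(\eta-1)\Omega\alpha$ is non-torsion. By \eqref{eq:ramsmall}, $S_t(\beta)\ll h_0$ for $t=\varpi^{1/Q}$. In particular $\beta$ is $R$-minimal with $R\ll1$, and Proposition \ref{prop:small} gives \eqref{eq:goalCM}.

Suppose that $I_1=I$. Apply Lemma \ref{lem:killCM} to $y=\alpha$, and then Lemma \ref{lem:unr} to $\gamma=\Omega\alpha$ with $(a,a')=(1,\pi)$. Proposition \ref{prop:small}, with $t=\varpi$, again gives \eqref{eq:goalCM}.

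\medskip\noindent\emph{Second case: some non-torsion $x\in L$ with $\hh(x)\le2h_0$ has $N=N(x)\le D^\eps$.}
Let $L'$ be generated over $L$ by all the torsion points. The group $G'=\Gal(L'/K)$ embeds in $G\times\Oh^\times$, so $\Gal(L'/E)$ is central in $G'$. Let $I'$ be the inertia group of $L'/E$ above $v$, and let $\sigma$ now denote a Frobenius element of $L'/E$. Put
\[G_1=\Gal(L'/K_x),\qquad I_1=I'\cap G_1,\qquad t=\varpi^{1/N},\qquad g=g(t)=g(\varpi)/N.\]
Since $[I':I_1]\le N$, an element $y\in L'$ fixed by $I_1$ satisfies, at each $w\mid v$,
\begin{equation}\label{eq:gap}
|y|_w\le t,\quad\text{or}\quad|y|_w=1,\quad\text{or}\quad|y|_w\ge1/t.
\end{equation}

Put $\beta_0=(\sigma-[\pi])x$, so that $0<\hh(\beta_0)\le4Qh_0$. The operator $\sigma-[\pi]$ sends integral points to points that reduce to zero. So it maps all torsion points into $\phi[\fp^\infty]$, and
\[\xi(\tau):=\tau\beta_0-\beta_0\in\phi[\fp^\infty]\qquad(\tau\in G_1).\]
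Write $\phi[\fp^\infty]\cap K_x=\phi[\fw]$. Choose $\tau_0\in G_1$ for which the $\fp$-adic valuation of $\chi(\tau_0)-1$ is least. Then $\tau_0-1$ is surjective on $\phi[\fp^\infty]$, with kernel $\phi[\fw]$. After adding a point of $\phi[\fp^\infty]$ to $\beta_0$, we may assume that $\xi(\tau_0)=0$.

For $\eta\in I_1$ and $\tau\in G_1$, centrality gives
\[(\tau-1)\xi(\eta)=(\eta-1)\xi(\tau).\]
Taking $\tau=\tau_0$ shows that $\xi(\eta)\in\phi[\fw]$. The left side then vanishes for all $\tau$, so every $\xi(\tau)$ is fixed by $I_1$. We use these two facts in turn.

Choose $a'\in\fw$ with $0<|a'|\ll|\fw|$. Then $\beta=[a']\beta_0$ is fixed by $I_1$. At $w\mid v$ we have $|\beta|_w<1$ if $|x|_w\le1$, and $|\beta|_w>1$ otherwise. So \eqref{eq:gap} gives
\begin{equation}\label{eq:CM1}
S_t(\beta)\le3\hh(\beta)\ll|\fw|\,\hh(\beta_0).
\end{equation}
Next let $\fn=\fn(t)$, and choose $a\in\fn$ with $0<|a|\ll|\fn|$. By \eqref{eq:gap} and \eqref{eq:span}, the points of $\phi[\fp^\infty]$ fixed by $I_1$ lie in $\phi[\fn]$. Hence $\phi[\fw]\subseteq\phi[\fn]$ and $[a]\beta_0\in K_x$. Put $Y=g/\hh(\beta_0)$. Proposition \ref{prop:dob}, applied to $[a]\beta_0$, gives
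\begin{equation}\label{eq:CM2}
|\fw|\,Y\ll|\fn|\,g\,(ND)^{1+\eps}.
\end{equation}
To prove \eqref{eq:goalCM}, it remains to show that $Y\ll D^{1/2+O(\eps)}$. Put $U=cY/|\fw|$, with $c$ small.

Suppose that $U\ge1$. By \eqref{eq:CM1} and Lemma \ref{lem:acc}, the points $[ua]\beta$ with $u\in\OO$ and $|u|\le U$ satisfy $S_{t'}\le g(t')/8$, where $t'=t^{|\fn|}$. Lemma \ref{lem:count} gives $|\fn|g\ll U^{\eps-1}$. With \eqref{eq:CM2}, this yields $Y^{2-\eps}\ll(ND)^{1+\eps}$, as required.

Suppose that $U<1$, so that $Y\ll|\fw|$. If $\fw=\OO$ we are done. Otherwise $\fn=\fp^n$ with $n\ge1$, and $|\fp|\le|\fw|\ll(ND)^2$. An element of $\fp^{n-1}\setminus\fp^n$ maps $\phi[\fp^n]$ onto $\phi[\fp]$. By Lemma \ref{lem:acc}, $S_{t''}$ therefore vanishes on $\phi[\fp]$, where $t''=t^{|\fp|^{n-1}}$. Lemma \ref{lem:count} gives $|\fn|g\ll\log|\fp|\ll D^\eps$. Now \eqref{eq:CM2} yields $Y^2\ll|\fw|Y\ll D^{1+O(\eps)}$.

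This proves bound (1), and hence bound (2), when $\rho=1$.

\subsection{Modules without complex multiplication: good places}
Let $\rho\ge2$. We write $X\preceq X'$ if $X\ll(eD)^\kappa X'$. We must show that $h_0\succeq1/Q$. Take $b$, $\lambda_{ij}$ and $\Omega$ from Lemma \ref{lem:killgen}, and put $\gamma=\Omega\alpha$. Then $0<\hh(\gamma)\preceq h_0$.

\medskip\noindent\emph{Step 1: the ramified case.}
Suppose that the stabilizer $I_1$ of $\gamma$ in $I$ is proper. Take $\eta$ from Lemma \ref{lem:ram}, and put $\beta=(\eta-1)\gamma=\Omega(\eta-1)\alpha\ne0$. If $\beta$ were torsion, then so would be $(\eta-1)\alpha$, and $\Omega$ would kill it. So $\beta$ is non-torsion. By \eqref{eq:ramsmall} and Proposition \ref{prop:small}, $h_0\succeq g(\varpi^{1/Q})\succeq1/Q$. From now on we assume that $\gamma\in L^I$.

\medskip\noindent\emph{Step 2: an alternative.}
Call a non-torsion point $y\in L^I$ an \emph{eigenpoint} if $y$ and $\sigma y$ are linearly dependent over $\OO$. In that case $\sigma$ acts on the class of $y$ in $L\otimes_\OO F$ by a scalar of finite order. So $\sigma y-[u]y$ is torsion for some $u\in\OO^\times$.

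Let $\Lambda$ be the set given by Lemma \ref{lem:growth} for $\gamma$, with $j=8(r+2)$ and $U=1$. Its operators have weight $\preceq1$. If some $y=(\lambda-\lambda')\gamma$ with $\lambda,\lambda'\in\Lambda$ is an eigenpoint, we replace $\gamma$ by $\Omega y$, and $\Lambda$ by the set attached to this new point. We still have $\gamma\in L^I$ and $0<\hh(\gamma)\preceq h_0$, and we are in one of two situations:
\begin{itemize}
\item[(a)] $\sigma\gamma=[u]\gamma$ for some $u\in\OO^\times$;
\item[(b)] no point $(\lambda-\lambda')\gamma$, with $\lambda,\lambda'\in\Lambda$, is an eigenpoint.
\end{itemize}

\medskip\noindent\emph{Step 3: torsion.}
Put $N=N(\gamma)$ and $\MM=\OO[G]\gamma\subseteq L^I$. Let $\fa$ be the annihilator of the torsion submodule of $\MM$, which is finite. By \eqref{eq:span}, $\MM$ contains $[b]\phi[\fa]$. Since $\sigma$ commutes with the $\lambda_{ij}$ on $\MM$, it commutes with the $\mathbf E_{ij}$ on the full module $\phi[\fn]:=[b^2]\phi[\fa]$. So it acts there by a scalar $s\in\OO$, and we may take $|s|\ll|\fn|$. Put $m=|\fn|^\rho$, and choose $a\in\fn$ with $0<|a|\ll|\fn|$. Then $[ab^2]\gamma\in K_\gamma$, and Proposition \ref{prop:poly} gives
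\begin{equation}\label{eq:gen1}
mh_0\succeq N^{-r-2}.
\end{equation}

Let $m_1$ be the cardinality of the reduction of $\phi[\fn]$ at a place $w\mid v$. It does not depend on $w$. We claim that $m\preceq m_1$. Let $\wp\in A$ be the prime below $v$, and write $|\wp|_w=\varpi^n$, where $n\le eD$. On $\DD_w(\varpi)$ we have $|[\wp]x|_w\le\varpi|x|_w$. By \eqref{eq:notors}, the torsion points of this disc are killed by $\wp^n$. The non-zero roots of $\phi_{\wp^n}$ are integral, and their product has absolute value $\varpi^{n^2}$. So at most $n^2$ of them lie in $\DD_w(\varpi)$. The kernel of reduction on $\phi[\fn]\subset L^I$ lies in that disc, whence $m/m_1\le n^2+1$.

By the pigeonhole principle, there is a non-zero pair $(a_1,a_2)\in\OO^2$ such that
\[a_1s\equiv a_2\pmod\fn,\qquad|a_1|^\rho\ll m/m_1\preceq1,\qquad|a_2|^\rho<m_1.\]
The reduction of $\phi_{a_1}(X^Q)-\phi_{a_2}(X)$ vanishes at the $m_1$ residues of $\phi[\fn]$. If it is the zero polynomial, then $a_1a_2\ne0$, and Lemma \ref{lem:unr} and Proposition \ref{prop:small} give $Qh_0\succeq1$. If not, then $m_1\le|a_1|^\rho Q$. So we may assume that $m\preceq Q$. With $\Delta=\max(1,Q/m)$, it now suffices to prove that
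\begin{equation}\label{eq:gen2}
mh_0\succeq1/\Delta.
\end{equation}

\medskip\noindent\emph{Step 4: counting.}
For $y\in\MM$, put $\Pi(y)=[a]y$ in case (a), and $\Pi(y)=([a]y,\sigma y-[s]y)$ in case (b). At $w\mid v$, the point $\Pi(y)$ is integral if and only if $y$ is. We claim that the reductions of the integral points $\Pi(y)$ lie on a hypersurface of degree $\preceq\Delta$.

In case (a), the residues of the integral points of $\MM$ are roots of the reduction of $X^Q-\phi_u(X)$. They form a group of order at most $Q$, and $[a]$ kills a subgroup of order $m_1$. So $\Pi(y)$ has at most $Q/m_1\preceq\Delta$ possible residues.

In case (b), let $P$ be the monic separable additive polynomial whose roots are the residues of $\phi[\fn]$. The reductions of $\phi_a(X)$ and $X^Q-\phi_s(X)$ vanish at these residues. So they equal $\theta_1\circ P$ and $\theta_2\circ P$, where $\deg\theta_i\ll\max(m,Q)/m_1\preceq\Delta$. The curve parametrized by $(\theta_1,\theta_2)$ has the required property.

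Now put $\XX_0=\{\Pi(\lambda\gamma):\lambda\in\Lambda\}$ and $\XX_1=\XX_0\cup[T]\XX_0$. We have $\#\XX_0\ge N^j$. The points of $\XX_1+\XX_1\subset\Pi(\MM)$ have coordinates of height $\preceq mh_0$. If the height condition of Lemma \ref{lem:hyp} fails for this set, then \eqref{eq:gen2} holds. Otherwise $\XX_1+\XX_1$ lies on a hypersurface of degree $M\preceq\Delta^2$.

In case (a) this gives $\#\XX_0\le M$. In case (b) it gives $\#\XX_0\le dM^4$, since otherwise Lemma \ref{lem:zero} would produce an eigenpoint $(\lambda-\lambda')\gamma$. In both cases $N^j\preceq\Delta^8$, that is, $N^{r+2}\preceq\Delta$. Then \eqref{eq:gen2} follows from \eqref{eq:gen1}.

\subsection{Bad places}\label{ss:bad}
Finally, let $v$ be a finite bad place. We prove the stronger bound $h_0\succeq1$. This bound does not involve $Q$, so we may adjoin $\phi[T^{m_0}]$ to $K$, $E$ and $L$. Whenever it is convenient, we may also assume that $h_0$ is smaller than a given quantity of the form $c(eD)^{-\kappa}$.

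Let $\Sigma$ be the set of places $w\mid v$ of $L$ with $\hh_w(\alpha)\le2Dh_0$. Since $n_v\ge1/D$, we have $\sum_{w\in\Sigma}n_w\ge1/(2D)$. By Lemma \ref{lem:bad}, at each $w\in\Sigma$ the point $\alpha$ lies in a disc of radius $t_{m_0}$ centred at a point of $K$. The whole orbit $H_v\alpha$ lies in that disc, because $H_v$ acts by isometries. Lemma \ref{lem:vdm} shows that this orbit has $\ll D^2$ elements. So $E(\alpha)$, which is Galois over $K$, has ramification index $\preceq1$ over $k$ at the places above $v$.

By Lemma \ref{lem:bad} we can now choose $m$, with $q^m\preceq1$, such that no element of $E(\alpha)$ has absolute value in $(t_\infty,t_m]$ at these places. Let $w\in\Sigma$. The $qd^m$ points $[a]\alpha$, with $a\in A$ and $\deg a\le rm$, satisfy $\hh_w\le2d^{rm}Dh_0\le d^{-m}$. So they lie in at most $d^m$ cosets of $\DD_w(t_m)$. Taking a difference, we find $a\ne0$ with $\deg a\le rm$ and $[a]\alpha\in\DD_w(t_\infty)$.

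One value of $a$ serves for a subset $\Sigma'\subseteq\Sigma$ with $\sum_{w\in\Sigma'}n_w\succeq1$. At these places, all the points $[ua]\alpha$ with $u\in A$ lie in $\DD_w(t_\infty)$. Let $N$ be a power of $q$, and apply Lemma \ref{lem:vdm} to the $N$ such points with $q^{\deg u}<N$. We get
\[1\preceq N^rh_0+\frac{\log N}N.\]
A suitable choice of $N\preceq1$ gives $h_0\succeq1$. This completes the proof of Theorem \ref{th:norm}.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The reduction is the same as in \cite{Bau}. Let $\phi$ be arbitrary. By \cite[\S3]{Hay}, it is isogenous over $\kb$ to a module whose endomorphism ring is a maximal order. Conjugating by a scalar, we obtain an isogeny $P:\phi\to\psi$ with $\psi$ normalized. The module $\psi$ has rank $r$, and it has complex multiplication if and only if $\phi$ does. We let $K_\phi$ be the field generated by the coefficients of $\phi$, of $P$, of an isogeny $\psi\to\phi$, and of the endomorphisms of $\psi$.

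Assume $(*)$ with $K\supseteq K_\phi$, and let $\alpha\in L$ be non-torsion. Choose a finite Galois subextension $L'/K$ containing $\alpha$. The image of $H$ in $\Gal(L'/K)$ is central, and its fixed field is $E\cap L'$. The ramification index and residue cardinality of that field at $v$ are at most $e$ and $Q$. So Theorem \ref{th:norm} applies to $\psi$ and to the point $P(\alpha)\in L'$. Since $\hh_\psi(P(\alpha))=(\deg P)\,\hh_\phi(\alpha)$ by \cite{Poo}, the theorem follows.\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Using the isogeny $\psi\to\phi$, we may assume that $\phi$ is normalized. Let $\mu_w$ be the canonical measure of $\phi_T$ on the Berkovich line at $w$ \cite[Chapter 10]{BR}. It is a $\phi_T$-invariant probability measure, supported where $\hh_w=0$, and $\int\log|X-y|_w\,d\mu_w=\hh_w(y)$. By the product formula, every non-zero polynomial $P$ satisfies
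\begin{equation}\label{eq:mahler}
\sum_{P(y)=0}\hh(y)=\sum_wn_w\int\log|P|_w\,d\mu_w,
\end{equation}
where the roots are counted with multiplicity.

\subsection{The dependence on $Q$}
We adapt the construction of small totally $p$-adic numbers given in \cite{BZ,CF}. Let $v$ be a good place, let $z\in K$ be a uniformizer at $v$, and let $N=Q^j$. Let $P_v\in K_v[X]$ be the monic polynomial whose roots are the $N$ elements $\sum_{0\le i<j}x_iz^i$ with $x_i\in\F_Q$. At each root, $P_v'$ has valuation $\sum_{0<i<j}(Q^{j-i}-1)\le N/(Q-1)$. Put $m=\lfloor2N/(Q-1)\rfloor+1$. By Hensel's lemma, every monic polynomial of degree $N$ congruent to $P_v$ modulo $z^m$ has $N$ distinct roots in $\F_Q((z))$.

Fix two further good places $u$ and $u'$ of $K$. By Riemann--Roch, there are $c_0,\dots,c_{N-1}\in K$ such that:
\begin{itemize}
\item $P=B_N+\sum_{i<N}c_iB_i$ is congruent to $P_v$ modulo $z^m$;
\item the $c_i$ are integral away from $u$, except that $c_0$ has a simple pole at $u'$;
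\item their polar divisors have degree at most $m\deg v+O(1)$, where $O(1)$ is independent of $j$.
\end{itemize}
The Newton polygon at $u'$ shows that $P$ is irreducible over $K$. It also shows that a root $\alpha$ is not integral above $u'$, and so is not torsion. By \eqref{eq:mahler} and \eqref{eq:basis},
\[N\hh(\alpha)\le\frac{m\deg v}D+O(\log N).\]
Thus $\hh(\alpha)\le5\deg v/(QD)$ for all large $j$. The compositum of $\F_Q$ and the splitting fields of these polynomials is the required field $L$. This proves (1).

\subsection{The exponent $3/2$}
Let $\phi_T=TX+X^q$, $e=q^l$ and $Q=q^f$. Fix a large integer $n$, and put $m=2(n+l)+2$. We embed $\kb$ in an algebraic closure of $k_T=\F_q((T))$, with $\ord T=1$. Let $\omega$ be a root of the Eisenstein polynomial
\[\Phi(Z)=\phi_{T^{n-1}}(Z)^{q-1}+T.\]
Then $k_T(\omega)=k_T(\phi[T^n])$ is totally ramified over $k_T$, of degree $(q-1)q^{n-1}$, and $\ord\Phi'(\omega)<n$. We shall construct a point $y$ close to $T^m\omega$, of degree at most about $q^{2n}$, whose height is nearly as small as the inverse of its degree.

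\medskip\noindent\emph{Construction of $y$.}
For $0\le j<n$, let $\mathcal A_j$ be the set of the $q^j$ elements $a\in A$ with $\deg a\le j$ and $a\equiv1\pmod T$. Put
\[P_j(X)=\prod_{a\in\mathcal A_j}\phi_a(X),\qquad
u_j(X)=\frac{P_j(X)^{m+1}}{P_j(\phi_T(X))^m}=\prod_{a\in\mathcal A_j}\frac{\phi_a(X)}{\bigl(T+\phi_a(X)^{q-1}\bigr)^m}.\]
In the $T$-adic completion of $A[Z]$ we have
\[u_j(T^mZ)\equiv\Bigl(\prod_{a\in\mathcal A_j}a\Bigr)Z^{q^j}\pmod{T^{m-1}},\]
and the coefficient is a unit. So there are $c_j\in A$, of degree less than $m$, such that the rational function
\[\Psi(X)=\Bigl(\sum_{j<n}c_ju_j(X)\Bigr)^{q-1}+T\]
satisfies $\Psi(T^mZ)\equiv\Phi(Z)\pmod{T^{m-1}}$. By Hensel's lemma, $\Psi(T^mz)=0$ for some $z\in k_T(\omega)$ with $\ord(z-\omega)>n$. This $z$ is a uniformizer of $k_T(\omega)$, so it generates that field over $k_T$.

Put $y=T^mz$ and $K=k(y)$, and let $v$ be the place induced by our embedding. Then $K_v=k_T(\omega)$ and $\deg v=1$. By \eqref{eq:notors}, $y$ is not torsion. It is a root of the non-zero polynomial
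\[P(X)=\Psi(X)\prod_{j<n}P_j(\phi_T(X))^{m(q-1)}\in A[X].\]
Since $\deg P_j\le q^{2j}$, we obtain
\begin{equation}\label{eq:degree}
q^{n-1}\le D\ll mq^{2n}.
\end{equation}

\medskip\noindent\emph{The height of $y$.}
For this polynomial $P$, the terms of \eqref{eq:mahler} at the finite places are at most $0$. Moreover $\int\log|\phi_a|_\infty\,d\mu_\infty=0$ for $a\ne0$. Using the invariance of $\mu_\infty$, we find
\[D\,\hh(y)\le\int\log|\Psi|_\infty\,d\mu_\infty\ll m+m\sum_{j<n}\int\bigl|\log|P_j|_\infty\bigr|\,d\mu_\infty.\]
To estimate these integrals, consider the Moore determinant
\[M_j(X)=\det\bigl(\phi_{T^i}(X)^{q^{i'}}\bigr)_{0\le i,i'<j}=\det\bigl(\phi_{T^{i+i'}}(X)\bigr)_{0\le i,i'<j}.\]
The two determinants agree because $\phi_{T^{i'}}$ is monic and $\F_q$-linear of degree $q^{i'}$. By Moore's formula, the first one is, up to sign, the product of the $\phi_a(X)$ over the monic $a$ of degree less than $j$. Hence $\int\log|M_j|_\infty\,d\mu_\infty=0$, and $P_j(X)$ equals $M_{j+1}(X)/M_j(\phi_T(X))$ up to a factor in $\F_q^\times$.

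The entries of the second determinant are uniformly bounded on the support of $\mu_\infty$, so $\log|M_j|_\infty\le Cj$ there. As this function has mean zero, $\int\bigl|\log|M_j|_\infty\bigr|\,d\mu_\infty\le2Cj$. Therefore
\begin{equation}\label{eq:heighty}
D\,\hh(y)\ll mn^2.
\end{equation}

\medskip\noindent\emph{Division of $y$.}
Put $a=T^{n+l}(T^f-1)$. Since $\ord y>2\ord a$, Hensel's lemma gives $\alpha\in K_v$ with $[a]\alpha=y$. The field $L=K(\phi[a],\alpha)$ is Galois over $K$, and its completion above $v$ is $k_T(\phi[a])$. We have $\phi_{T^f-1}\equiv X^Q-X\pmod T$. So this completion is $\F_Q\,k_T(\phi[T^{n+l}])$, which has residue field $\F_Q$ and ramification index $e$ over $K_v$. Take $E=L$. By \eqref{eq:degree} and \eqref{eq:heighty},
\[0<\hh(\alpha)=\frac{\hh(y)}{q^n\,e\,Q}\ll\frac{m^{3/2}n^2}{e\,Q\,D^{3/2}}.\]
Finally, $n\le m\ll\log(qeD)$, and $D$ tends to infinity with $n$. This proves (2).\qed

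\begin{rema}
Two questions are not settled here. Without complex multiplication, we have not determined the best exponents of $e$ and $D$ in Theorem \ref{th:main}(2). We also do not know whether the bound of Corollary \ref{cor:ab} can be made polynomial in $[K:k]$. Theorem \ref{th:main} gives such a bound whenever $KK_\phi$ has a finite place of degree $O(\log(q[K:k]))$.
\end{rema}

\end{document}
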